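# Finding Adam in nonlinear preferential attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree grows by attaching each new vertex to an old one with probability proportional to $f(\text{degree})$. Given the unlabelled tree, how many vertices must one list to include the first vertex with probability $1-\varepsilon$? For $f(k)=k^\alpha$ with $0<\alpha<1$, the best known upper bounds were powers of $1/\varepsilon$. We prove that for every $\alpha<1$ the answer is $\exp\big((c_\alpha+o(1))\sqrt{\log(1/\varepsilon)}\big)$, with an explicit constant $c_\alpha$. For uniform attachment this gives $c_0=2$. We also find the optimal exponent for asymptotically linear $f$, and the exact order $\varepsilon^{-1/(1+\delta)}$ for $f(k)=k+\delta$.

## 1. Introduction

Fix $f:\{1,2,\dots\}\to(0,\infty)$. Let $T_2$ be the edge $\{1,2\}$. Obtain $T_{n+1}$ by joining vertex $n+1$ to a vertex $i$ of $T_n$, chosen with probability proportional to $f(\deg i)$.

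An *algorithm with budget $K$* is a possibly randomised rule $\mathcal A$ that selects at most $K$ vertices of any finite tree without using the labels. Its error is
$$\operatorname{err}(\mathcal A)=\limsup_{n\to\infty}\mathbb P(1\notin\mathcal A(T_n)).$$
Let $K_f(\varepsilon)$ be the least budget that allows error at most $\varepsilon$. Bubeck, Devroye and Lugosi [BDL] introduced the problem of determining this quantity. They defined the model for all $f(k)=k^\alpha$ and treated $\alpha\in\{0,1\}$.

### Best previous results

* **Uniform attachment, $f\equiv1$.** [BDL] proved $\log K_f(\varepsilon)\ge\sqrt{\frac1{30}\log\frac1{2\varepsilon}}$. Addario-Berry, Fontaine, Khanfir, Langevin and Têtu [AFKLT] proved $\log K_f(\varepsilon)=O(\sqrt{\log(1/\varepsilon)})$. The constant was not determined.
* **Barabási–Albert trees, $f(k)=k$.** [BDL] proved $K_f(\varepsilon)\ge c/\varepsilon$. Contat, Curien, Lacroix, Lasalle and Rivoirard [CCLLR] proved $K_f(\varepsilon)\le\varepsilon^{-1-o(1)}$.
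* **Affine attachment, $f(k)=k+\delta$ with $\delta>0$.** Banerjee and Bhamidi [BB] and Banerjee and Huang [BH] proved $K_f(\varepsilon)\le\varepsilon^{-(2+\delta)/(1+\delta)-o(1)}$. See [TCDM] for a numerical study.
* **Sublinear attachment, $f(k)=k^\alpha$ with $0<\alpha<1$.** Following work of Jog and Loh [JL], polynomial upper bounds were proved in [BB] using Jordan centrality, and for $\alpha>1/2$ in [BH] using degrees. These papers also show that their algorithms need at least $c/\varepsilon$ vertices. I know of no previous subpolynomial upper bound.

### New results

Put
$$\rho(s)=\sum_{k\ge1}\prod_{i=1}^k\frac{f(i)}{f(i)+s},\qquad \kappa=\min_{m\ge0}\big(f(m+2)+mf(1)\big).$$
Throughout we assume
$$f(k)/k\to\beta\in[0,\infty),\qquad \rho(\lambda)=1\ \text{ for some }\lambda>\beta. \tag{M}$$
When $\beta=0$, such a $\lambda$ always exists (see after Lemma 4). We do not assume that $f$ is monotone.

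**Theorem 1.** Suppose $f(k)=O(k/\log^\gamma k)$ for some $\gamma>1$. Then $I:=\int_0^\lambda\log\rho(s)\,ds$ is finite, and as $\varepsilon\to0$,
$$\log K_f(\varepsilon)=(2+o(1))\sqrt{\frac I\kappa\,\log\frac1\varepsilon}.$$

This covers $f(k)=k^\alpha$ for every real $\alpha<1$, with $\kappa=2^\alpha$. For uniform attachment, $\rho(s)=1/s$ and $I=\kappa=1$, so
$$K_f(\varepsilon)=\exp\big((2+o(1))\sqrt{\log(1/\varepsilon)}\big).$$

**Theorem 2.** Under (M), $K_f(\varepsilon)=\varepsilon^{-\beta/f(1)+o(1)}$. In particular, $K_f$ is subpolynomial whenever $f(k)=o(k)$.

**Theorem 3.** If $f(k)=k+\delta$ with $\delta>-1$, then $K_f(\varepsilon)=\Theta(\varepsilon^{-1/(1+\delta)})$. In particular, $K_f(\varepsilon)=\Theta(1/\varepsilon)$ for the Barabási–Albert tree.

### Method

The starting point is the catch-up estimate in Lodewijks's work on persistent hubs [L, Section 4], which builds on Iyer [I]. One embeds the tree in a branching process and applies a Chernoff bound along each line of descent. The sum over all lines then factorises into powers of $\rho(s)$.

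We let the Chernoff parameter depend on the generation. The powers become products $\prod_j\rho(s(f(1)+j\kappa))$, and the logarithm of the largest such product is a Riemann sum for $I/(s\kappa)$.

As in [AFKLT], the upper bound controls the score of the root and then counts vertices of low score. The lower bound develops the long-path construction of [BDL] into a re-rooting inequality.

Constants $c,C>0$ may change from line to line. They may depend on $f$ and on parameters declared fixed.

## 2. The branching process

Individuals are the words $ok_1\dots k_h$ and $o'k_1\dots k_h$, with $h\ge0$ and $k_i\ge1$. Each individual $u$ has independent exponential clocks $E^u_i$ of rate $f(i)$. Put $S^u_k=E^u_1+\dots+E^u_k$, and define birth times by
$$B_o=B_{o'}=0,\qquad B_{uk}=B_u+S_k^u.$$
Ancestors and descendants of $u$ include $u$ unless called strict.

Let $\mathcal T(t)$ be the tree of individuals born by time $t$, with parent–child edges and the edge $oo'$. Let $(\mathcal F_t)$ be its filtration. A vertex of degree $d$ gives birth at rate $f(d)$. The jump chain is therefore $(T_n)$, with $o$ as vertex 1.

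Let $X(s)=\sum_ke^{-sS_k}$, so that $\mathbb EX(s)=\rho(s)$. Summing over generations gives
$$\sum_u\mathbb Ee^{-2\lambda B_u}=\frac2{1-\rho(2\lambda)}<\infty. \tag{1}$$
In particular, $\mathcal T(t)$ is finite. We write $\mathbb E_d$ when an individual starts at degree $d$ and only its future children are counted.

**Lemma 4.** Let $s>0$, $\eta\in(0,1]$ and $A\ge0$ satisfy $f(k)\le sk/(1+\eta)^2+A$ for all $k$. Then
$$\mathbb E_d\,e^{X(s)/R}\le2\qquad\text{whenever } R\ge2\eta^{-2}(d+4A/s).$$

*Proof.* Let $D_t$ be the degree at time $t$. Put $\theta=\eta^2/2$ and
$$U_t=\int_0^te^{-sx}\,dD_x+\eta^{-1}e^{-st}(D_t+4A/s).$$
Between jumps, $U$ decreases at speed $\eta^{-1}e^{-st}(sD_t+4A)$. At rate $f(D_t)$ it jumps by $J=e^{-st}(1+\eta)/\eta$. Since $\theta J\le\eta\le 1$,
$$f(D_t)(e^{\theta J}-1)\le(1+\eta)\theta Jf(D_t)\le\theta\eta^{-1}e^{-st}(sD_t+4A).$$
Thus $e^{\theta U_t}$ is a nonnegative local supermartingale, and $\mathbb E_de^{\theta X(s)}\le e^{\theta U_0}$. As $R\ge1/\theta$, Jensen's inequality gives $\mathbb E_de^{X(s)/R}\le e^{U_0/R}\le e^{\eta/2}\le2$. ∎

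The conclusion implies $\mathbb E_dX(s)\le R$. We use two cases.

* For fixed $s>\beta$, we may take $R=Cd$. Hence $\rho$ is finite on $(\beta,\infty)$. If $\beta=0$, it decreases continuously from $\infty$ to $0$, so $\lambda$ exists.
* Under the hypothesis of Theorem 1, $f(k)\le sk/4$ once $\log k\ge Cs^{-1/\gamma}$. For $s\le1$ we may therefore take $\eta=1$ and
$$\log R=\log d+Cs^{-1/\gamma}. \tag{2}$$
In particular, $I<\infty$.

We use the following classical result of Nerman [N] and Doney [D]. Suppose birth times are absolutely continuous, $\rho(\lambda)=1$, $\rho(s)<\infty$ for some $s<\lambda$, and $\mathbb EX(\lambda)^2<\infty$. Then $e^{-\lambda t}$ times the number of descendants of $u$ at time $B_u+t$ converges almost surely to $c_fW_u$. Here $c_f>0$ is a constant, $\mathbb EW_u=1$, and $W_u>0$ almost surely on survival. These hypotheses hold here, and survival is certain.

Define the *masses* $M_u=e^{-\lambda B_u}W_u$ and $M=M_o+M_{o'}$. Almost surely,
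$$M_u=\sum_kM_{uk}. \tag{3}$$
Indeed, Fatou's lemma gives "$\ge$", and the two sides have the same mean.

The next lemma uses standard arguments for distributional fixed points. Its first part is proved in [BB] when $\inf f>0$.

**Lemma 5.** For some $c,C>0$, we have $\mathbb Ee^{cW}<\infty$ and $\mathbb P(W<e^{-\lambda t})\le Ce^{-ct}$ for all real $t$.

*Proof.* Choose $b$ with $b\rho(2\lambda)+\frac12\mathbb EX(\lambda)^2<b$. By Lemma 4 and Taylor expansion, there is $\theta_0>0$ such that
$$\mathbb E\exp\big(\theta X(\lambda)+b\theta^2X(2\lambda)\big)\le e^{\theta+b\theta^2}\qquad(0\le\theta\le\theta_0).$$
Let $Y_j$ be the sum of $e^{-\lambda B_u}$ over generation $j$ below $o$. Conditioning on the first generation gives, by induction, $\mathbb Ee^{\theta Y_j}\le e^{\theta+b\theta^2}$ for these $\theta$. By (3), $Y_j$ is the conditional expectation of $W_o$ given the clocks of generations $0,\dots,j-1$. So $Y_j\to W_o$, and Fatou's lemma proves the first claim.

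Let $\psi(t)=\mathbb P(W<e^{-\lambda t})$. Keeping the first two children in (3) gives $\psi(t)\le\mathbb E[\psi(t-S_2)^2]$. Choose $c$ with $\mu=\mathbb Ee^{cS_2}<\infty$, and $t_0$ with $\psi(t_0)\le1/(2\mu)$. Then
$$\psi(t)\le\frac{\mathbb E\psi(t-S_2)}{2\mu}+\mathbb P(S_2>t-t_0).$$
The finite number $\Psi_T=\sup_{t\le T}e^{ct}\psi(t)$ therefore satisfies $\Psi_T\le\Psi_T/2+\mu e^{ct_0}$. Let $T\to\infty$. ∎

Let $N_u=N_u(n)$ be the number of descendants of $u$ in $T_n$.

**Lemma 6.** Almost surely, $\sup_u|N_u/n-M_u/M|\to0$.

*Proof.* Convergence holds for each fixed $u$. By (3) and Scheffé's lemma, it is uniform over the children of a fixed $u$.

By (1), $\sum_uM_u^2<\infty$ almost surely. So for $\eta>0$, the ancestor-closed set $\mathcal V=\{o,o'\}\cup\{u:M_u\ge\eta M\}$ is finite. For large $n$, the difference is below $\eta$ on $\mathcal V$ and its children. Any other $u$ descends from one of these children outside $\mathcal V$, so both $N_u/n$ and $M_u/M$ are below $2\eta$. ∎

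For a finite stopping time $\sigma$ and $u\in\mathcal T(\sigma)$, put
$$V_u=e^{\lambda\sigma}\sum_{k:\,B_{uk}>\sigma}M_{uk}.$$
These variables are independent given $\mathcal F_\sigma$. By (3), their sum is $e^{\lambda\sigma}M$.

Let $\mathcal V$ be an $\mathcal F_\sigma$-measurable set of vertices of degree at most 3 in $\mathcal T(\sigma)$. Keeping only the next child of each vertex and applying Lemma 5 gives
$$\mathbb P\Big(\sum_{u\in\mathcal V}V_u<e^{-\lambda t}\,\Big|\,\mathcal F_\sigma\Big)\le\min(1,Ce^{-ct})^{|\mathcal V|}. \tag{4}$$
To find such sets, note that at least half the vertices of any finite rooted tree have at most one child.

## 3. The upper bounds in Theorems 1 and 2

### 3.1 The score

Let $L$ be large and put $\Delta=\log^2L$. Root the observed $n$-vertex tree at a centroid $z$, that is, a vertex whose removal leaves components of size at most $n/2$. Break a tie at random. Let $n_v$ be the size of the subtree of $v$ in this rooting. Define
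$$a_v=\Big(\frac1\lambda\log\frac n{n_v}-\Delta\Big)_+,\qquad \operatorname{sc}(v)=f(1)\,a_v+\kappa\sum_{u\text{ strictly between }z\text{ and }v}a_u.$$
The algorithm returns $\{v:\operatorname{sc}(v)\le L\}$ if this set fits the budget, and returns nothing otherwise.

### 3.2 A good event

Put $H=\lceil L^2\rceil$. Let $\sigma$ be the time when the population reaches $H$, and put $\sigma'=\sigma+2\Delta$. For sufficiently large constants $C_0,C_1$, let $\mathcal G$ be the event that:

1. $\sigma\le L^3$;
2. $M\ge e^{-\lambda\sigma}/L$;
3. $W_u\le L^2+C_0B_u$ for all $u$;
4. $|\mathcal T(\sigma')|\le Q:=\lceil e^{C_1\Delta}\rceil$.

For large $L$ we have $\mathbb P(\mathcal G^c)\le e^{-cL^2}$, for the following reasons.

1. There is always a leaf, so $\sigma$ is dominated by a sum of $H$ independent exponentials of rate $f(1)$.
2. Apply (4) with $|\mathcal V|\ge H/2$.
3. Since $W_u$ is independent of $B_u$, the failure probability is at most $Ce^{-cL^2}\sum_u\mathbb Ee^{-cC_0B_u}$. Apply (1).
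4. The total birth rate is at most $C$ times the population. So $|\mathcal T(\sigma')|$ is dominated by a sum of $H$ geometric variables of mean $e^{2C\Delta}$. Each exceeds $L^2$ times its mean with probability at most $e^{1-L^2}$.

On $\mathcal G$, for all $u$ and all $0\le x\le L^2$,
$$M_u\ge\tfrac14e^{-\lambda x}M\quad\Longrightarrow\quad B_u\le\sigma+x+\Delta\ \text{ and }\ W_u\le L^4. \tag{5}$$
Indeed, $y=B_u-\sigma-x$ satisfies
$$e^{\lambda y}\le4LW_u\le4L\big(L^2+C_0(y+L^3+L^2)\big).$$
This forces $y\le C\log L$, and both conclusions follow.

### 3.3 The score of the root

**Proposition 7.** Fix $\theta\in(0,1)$. For large $L$,
$$\limsup_n\mathbb P(\operatorname{sc}(o)>L)\le e^{-\theta L}+e^{-cL^2}.$$

*Proof.* Let $\partial u$ be the set of children of $u$, together with $o'$ if $u=o$. For $w\in\partial u$, delete the edge $uw$. If $u\ne o$, also delete the edge from $u$ towards $o$. Call the component of $u$ the *side tree* of $w$. Its mass is
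$$\overline M_w=\sum_{w'\in\partial u\setminus\{w\}}M_{w'}.$$
Define $\zeta_w$ by $\overline M_w=e^{-\lambda(B_w+\zeta_w)}$. Along a fixed path leaving $o$, the variables $\zeta_w$ depend on disjoint sets of clocks, so they are independent. Put $r_o=f(1)$ and $r_u=\kappa$ for $u\neq o$.

*Step 1: a tail bound.* We claim that for fixed $\theta'\in(\theta,1)$ and all large $t$,
$$\sum_{w\in\partial u}\mathbb P(\zeta_w>t)\le Ce^{-\theta'r_ut}. \tag{6}$$

From time $B_w$ on, the total birth rate in the side tree is at least $r_u$. For $u=o$, this holds because the side tree contains a leaf of the whole tree. For $u\ne o$, suppose $u$ has $j$ children in the side tree. Then $u$ has degree $j+2$, and each of these children has a descendant that is a leaf. The rate is at least $f(j+2)+jf(1)\ge\kappa$.

Fix an integer $k_0$ with $ck_0/2\ge\max(\kappa,f(1))$, where $c$ is the constant in (4). At least half the vertices of a side tree have degree at most 3 in the whole tree.

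If $w=uk$ with $k\ge k_0$, the side tree has at least $k$ vertices at time $B_w$. Then (4) gives $\mathbb P(\zeta_w>t)\le(Ce^{-ct})^{k/2}$. For large $t$, these bounds sum to $O(e^{-r_ut})$.

For each of the at most $k_0$ remaining $w$, let $\xi\ge0$ be the time from $B_w$ until the side tree has at least $k_0$ vertices. The rate bound gives $\mathbb Ee^{\theta'r_u\xi}\le(1-\theta')^{-k_0}$. Applying (4) at time $B_w+\xi$ gives
$$\mathbb P(\zeta_w>t)\le C\,\mathbb Ee^{-\theta'r_u(t-\xi)}\le Ce^{-\theta' r_ut}.$$
This proves (6). Integrating it shows that, for large $L$ and every $u$,
$$\sum_{w\in\partial u}\mathbb E\big[e^{\theta r_u(\zeta_w-\Delta/2)};\ \zeta_w>\Delta/2\big]\le\tfrac12. \tag{7}$$

*Step 2: summing over paths.* Work on $\mathcal G$ with $n$ large. Let $o=u_0,\dots,u_h=z$ be the path to the centroid. For $w=u_{i+1}$ we have $n_{u_i}=n-N_w\le n/2$.

We always have $M-M_w\ge\min(M_o,M_{o'})>0$. Lemma 6 therefore gives $M_w\ge M/4$ and $n_{u_i}/n\ge(M-M_w)/(2M)$. By (5),
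$$\frac n{n_{u_i}}\le\frac{8M_w}{\overline M_w}=8W_we^{\lambda\zeta_w}\le8L^4e^{\lambda\zeta_w}.$$
Thus $a_{u_i}\le(\zeta_{u_{i+1}}-\Delta/2)_+$.

The sequence $a_{u_i}$ is nonincreasing. So if $\operatorname{sc}(o)>L$, there is a path $o,u_1,\dots,u_\ell$ with $\ell\ge1$ such that all $\zeta_{u_i}>\Delta/2$ and
$$\sum_{i=1}^\ell r_{u_{i-1}}(\zeta_{u_i}-\Delta/2)>L.$$
By Markov's inequality, independence and (7), such a path exists with probability at most $e^{-\theta L}\sum_{\ell\ge1}2^{-\ell}=e^{-\theta L}$. ∎

### 3.4 Counting vertices of low score

For $s>\beta/f(1)$, put
$$s_j=s(f(1)+j\kappa),\qquad \Pi=\prod_{j\ge0}\max(1,\rho(s_j)).$$

**Proposition 8.** Let $R\ge1$ satisfy $\mathbb E_de^{X(s_0)/R}\le2$ for all $d\le Q$. For large $L$, with constants independent of $s$ and $R$,
$$\limsup_n\mathbb P\Big(\#\{v:\operatorname{sc}(v)\le L\}>e^{sL+C\log^2L}R^2\,\Pi\Big)\le e^{-cL^2}.$$

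*Proof. Step 1: from sizes to birth times.* For $v$ born after $\sigma'$, define
$$\operatorname{cost}(v)=f(1)(B_v-\sigma')+\kappa\sum_{u\text{ strict ancestor of }v}(B_u-\sigma')_+.$$
We claim that on $\mathcal G$, for all large $n$, $\operatorname{sc}(v)\le L$ implies $\operatorname{cost}(v)\le L$.

Let $u$ be an ancestor of $v$ born after $\sigma'$. By (5), $M_u<M/4$, so $N_u<n/2$ by Lemma 6. Hence $z$ is not a descendant of $u$. It follows that $u$ lies on the path from $z$ to $v$, and $n_u=N_u$.

Now $N_u/n\ge e^{-\lambda(a_u+\Delta)}$ and $a_u\le a_v\le L/f(1)$. By Lemma 6, we can apply (5) with $x=a_u+\Delta$. This gives $B_u-\sigma'\le a_u$ and proves the claim.

It remains to count individuals of cost at most $L$. Condition on $\mathcal F_{\sigma'}$, assuming only that $|\mathcal T(\sigma')|\le Q$. The vertices present start independent families of future descendants, from degrees at most $Q$. Call these vertices generation 0.

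If $v$ is in generation $h$, and the successive waiting times along its line are $g_1,\dots,g_h$, then
$$s\cdot\operatorname{cost}(v)=\sum_{i=1}^hs_{h-i}\,g_i. \tag{8}$$

*Step 2: generations $h\le H$.* For one family, let $Y_h$ be the sum of $e^{-s\operatorname{cost}(v)}$ over generation $h$. By (8),
$$Y_0=1,\qquad Y_h=\sum_ke^{-s_{h-1}S_k}\,Y_{h-1}^{(k)}.$$
Here the $Y^{(k)}_{h-1}$ are independent copies started from degree 1, independent of $(S_k)$.

Put $\theta_0=1/(2R^2H)$. For $0\le\theta\le1/R$ and $x\ge0$, we have $e^{\theta x}\le1+\theta x+\theta^2R^2e^{x/R}$. Since $X(s_j)\le X(s_0)$,
$$\mathbb E_1e^{\theta X(s_j)}\le e^{\theta(\rho(s_j)+1/H)}\qquad(0\le\theta\le\theta_0). \tag{9}$$

Let $P_h=\prod_{j<h}(\rho(s_j)+1/H)$, so that $P_h\le e\Pi$ for $h\le H$. Put $\theta_1=\theta_0/(e\Pi)$. The recursion and (9) give, by induction on $h$,
$$\mathbb E_1e^{\theta Y_h}\le\mathbb E_1e^{\theta P_{h-1}X(s_{h-1})}\le e^{\theta P_h}\qquad(0\le\theta\le\theta_1).$$
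For a family started from degree $d\le Q$, the same conditioning gives
$$\mathbb E_de^{\theta_1Y_h}\le\mathbb E_de^{\theta_0X(s_0)}\le2.$$

So the sum of $Y_h$ over all families exceeds $(Q+L^2)/\theta_1$ with probability at most $2^Qe^{-Q-L^2}\le e^{-L^2}$. Outside probability $He^{-L^2}$, generations $1,\dots,H$ therefore contain at most
$$He^{sL}(Q+L^2)/\theta_1\le e^{sL+C\log^2L}R^2\Pi$$
individuals of cost at most $L$. Adding generation 0 only changes $C$.

*Step 3: generations $h>H$.* Suppose such an individual has cost at most $L$. Its ancestor in generation $j=\lfloor H/2\rfloor$ is then born within time $2L/(\kappa H)\le1$ of $\sigma'$. The expected number of individuals of generation $j$ born so early is at most
$$e^{2\lambda}Q\,\max_{d\le Q}\mathbb E_dX(2\lambda)\;\rho(2\lambda)^{j-1}\le CQ^2\rho(2\lambda)^{j-1}\le e^{-cL^2}.\qquad∎$$

### 3.5 Choosing the parameters

Fix $\theta\in(0,1)$ and take $L=\theta^{-1}\log(2/\varepsilon)$. For small $\varepsilon$, Propositions 7 and 8 give
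$$\log K_f(\varepsilon)\le sL+\log\Pi+2\log R+C\log^2L. \tag{10}$$

For Theorem 2, fix $s>\beta/f(1)$. Then $\Pi$ is a finite constant and we may take $R=CQ$. The right side of (10) is $sL+O(\log^2L)$. Let $s\downarrow\beta/f(1)$ and $\theta\uparrow1$.

For Theorem 1, take $s=\sqrt{I/(\kappa L)}$. By (2), we may take $\log R=O(\log^2L+L^{1/(2\gamma)})=o(\sqrt L)$. Since $\rho$ is decreasing and $\rho(s_0)\le R$,
$$\log\Pi\le\log R+\frac I{s\kappa}.$$
The right side of (10) is at most $2\sqrt{IL/\kappa}+o(\sqrt L)$. Let $\theta\uparrow1$. This proves both upper bounds.

## 4. The lower bounds

Fix an algorithm $\mathcal A$ with budget $K$. Given a tree $T$ with at most $n$ vertices, grow it to size $n$ by the attachment rule and run $\mathcal A$. Let $F_n(T,v)$ be the probability that $v\in T$ is not selected. Put $F_n(T,v)=1$ if $|T|>n$.

The function $F_n$ is invariant under isomorphism. Moreover, for every $T$ and every fixed $t$,
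$$\sum_{v\in T}(1-F_n(T,v))\le K,\qquad \limsup_n\mathbb EF_n(\mathcal T(t),o)=\operatorname{err}(\mathcal A). \tag{11}$$
The second identity follows from the Markov property and $\mathbb P(|\mathcal T(t)|>n)\to0$.

### 4.1 Re-rooting

Let $m$ attain the minimum defining $\kappa$. Fix an integer $q\ge m+2$ and a number $G$ with $q\,\mathbb P(S_q\le G)>1$.

Consider a word $v=ok_1\dots k_h$ with $h\ge2$ and all $k_i\le q$. Write $v_{-1}=o'$, and for $0\le i\le h$ write $v_i=ok_1\dots k_i$ and $t_i=B_{v_i}$. Let $\mathcal S_v$ be the $\sigma$-field generated by the first $q$ clocks of each of $v_0,\dots,v_{h-1}$. Call $v$ *regular* if $S_q^{v_i}\le G$ for all $0\le i<h$.

**Lemma 9.** Let $F\ge0$ be invariant under isomorphism, and put $t=hG$. On the event that $v$ is regular,
$$\mathbb E[F(\mathcal T(t),v)\mid\mathcal S_v]\le\exp\Big(\kappa\sum_{i=0}^{h-1}t_i+Ch\log h\Big)\,\mathbb EF(\mathcal T(t+2),o).$$

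*Proof.* Fix the values of the clocks generating $\mathcal S_v$. Let $\Gamma$ be the path $v_{-1},\dots,v_h$, together with the other $q-1$ of the first $q$ children of each of $v_0,\dots,v_{h-1}$.

Give each $x\in\Gamma$ a release time $\tau_x\le t$. For a leaf of $\Gamma$, this is its birth time. For $x=v_i$ with $0\le i<h$, it is $t_i+S_q^{v_i}$. The conditional law of $\mathcal T(t)$ is obtained from $\Gamma$ by letting each $x$ grow an independent family from time $\tau_x$, starting at its degree in $\Gamma$.

We construct an event $\mathcal E$ on which a fresh process $\mathcal T'$ does the same, two time units later, with its root in the role of $v_h$. The event has four parts.

(a) At time 1, $\mathcal T'$ is a path $o=v'_h,\ o'=v'_{h-1},\dots,v'_{-1}$, with $m$ leaves attached to each of $v'_0,\dots,v'_{h-1}$, built in one prescribed order. This takes $N=(m+1)h$ births at bounded degrees. Its probability is at least $c^Ne^{-CN}/N!\ge e^{-Ch\log h}$.

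(b) For each $0\le i<h$, neither $v'_i$ nor its $m$ leaves gives birth during $(1,1+t_i]$. Their total rate is $f(m+2)+mf(1)=\kappa$. The conditional probability is $\exp(-\kappa\sum_{i=0}^{h-1}t_i)$.

(c) For each $0\le i<h$, during $(1+t_i,2+t_i]$, the vertex $v'_i$ has exactly $q-1-m$ births, and its off-path leaves, old and new, have none. The conditional probability is at least $c^h$.

The vertices created so far form a copy of $\Gamma$. Match off-path leaves in order of birth, and write $x'$ for the copy of $x$.

(d) Each $x'$ has no further birth up to time $2+\tau_x$. For the two ends of the path, this concerns intervals of length at most $1+hG$. For every other vertex, it concerns a new interval of length at most $G$. The conditional probability is at least $e^{-Ch}$.

Given $\mathcal E$, memorylessness shows that each $x'$ grows an independent family from time $2+\tau_x$, starting at its degree in $\Gamma$. So, up to isomorphism, $(\mathcal T'(t+2),o)$ given $\mathcal E$ has the same law as $(\mathcal T(t),v)$ given $\mathcal S_v$. The lower bound on $\mathbb P(\mathcal E)$ finishes the proof. ∎

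### 4.2 The lower bound in Theorem 1

Let $Z$ be the number of regular words of length $h$ with $\kappa\sum_{i=0}^{h-1}t_i\le L$. By (11), the sum of $F_n(\mathcal T(t),v)$ over these words is at least $Z-K$. Take expectations, apply Lemma 9, and let $n\to\infty$. This gives
$$\operatorname{err}(\mathcal A)\ge\Big(1-\frac K{\mathbb EZ}\Big)e^{-L-Ch\log h}. \tag{12}$$
So only the first moment of $Z$ is needed.

Define a finite measure on $[0,G]$ and its Laplace transform by
$$\nu(dg)=\sum_{k\le q}\mathbb P(S_k\in dg,\ S_q\le G),\qquad \rho_*(s)=\int e^{-sg}\,\nu(dg).$$
Since $\rho_*(0)>1$, there is $\lambda_*>0$ with $\rho_*(\lambda_*)=1$. Put $I_*=\int_0^{\lambda_*}\log\rho_*$.

Numbering the waiting times along a word backwards gives
$$\mathbb EZ=\nu^{\otimes h}\{\Sigma\le L/\kappa\},\qquad\text{where }\Sigma=\sum_{j=0}^{h-1}jg_j.$$
Under a new probability $\widetilde{\mathbb P}$, let the $g_j$ be independent with laws $e^{-\lambda_*jg/h}\nu(dg)/\rho_*(\lambda_*j/h)$. Then
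$$\mathbb EZ=\prod_{j=0}^{h-1}\rho_*(\lambda_*j/h)\cdot\widetilde{\mathbb E}\big[e^{\lambda_*\Sigma/h};\ \Sigma\le L/\kappa\big].$$
The product is at least $e^{hI_*/\lambda_*}$, because $\log\rho_*$ is decreasing.

Under $\widetilde{\mathbb P}$, the variance of $\Sigma$ is at most $G^2h^3$. By Riemann sums and integration by parts,
$$\frac{\widetilde{\mathbb E}\Sigma}{h^2}\longrightarrow-\frac1{\lambda_*^2}\int_0^{\lambda_*}s\,(\log\rho_*)'(s)\,ds=\frac{I_*}{\lambda_*^2}.$$
Fix $\eta\in(0,1)$ and take $L=(1+\eta)\kappa h^2I_*/\lambda_*^2$. By Chebyshev's inequality, for large $h$,
$$\mathbb EZ\ge\tfrac12\exp\big((2-\eta)hI_*/\lambda_*\big).$$

Choose the least $h$ for which the right side is at least $2K$. Then $h\sim\lambda_*\log K/((2-\eta)I_*)$ as $K\to\infty$, and (12) gives
$$\operatorname{err}(\mathcal A)\ge\exp\Big(-\Big(\frac{(1+\eta)\kappa}{(2-\eta)^2I_*}+o(1)\Big)\log^2K\Big),$$
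uniformly over algorithms with budget $K$.

Let $\eta\downarrow0$, then $G\to\infty$, then $q\to\infty$. By monotone convergence, $I_*=\int_0^\infty\log_+\rho_*$ tends to $I$. Inverting the bound gives
$$\liminf_{\varepsilon\to0}\frac{\log K_f(\varepsilon)}{\sqrt{\log(1/\varepsilon)}}\ge2\sqrt{I/\kappa}.$$
This completes the proof of Theorem 1. ∎

**Remark.** This lower bound also holds when $I=\infty$. For $f(k)=k/\log(k+1)$, we have $\rho(s)\ge\sup_{k\ge2}ke^{-Cs\log^2k}\ge e^{c/s}$ for small $s$, so $I=\infty$. Thus the order $\sqrt{\log(1/\varepsilon)}$ in Theorem 1 can fail at $\gamma=1$.

### 4.3 The lower bounds in Theorems 2 and 3

There is nothing to prove if $\beta=0$. For $\beta>0$ we use the symmetry argument of [BDL]. Put $k=\lceil C_2K\rceil$ and
$$t=1+C_3+\sum_{i\le k}\frac1{f(i)},$$
where $C_2,C_3$ are large constants.

Since $\sum_if(i)^{-2}<\infty$, Chebyshev's inequality gives $\mathbb P(S_k^{o'}\le t-1)\ge1/2$. On that event, $o'$ gives birth at rate at least $\beta k/2$ throughout $[t-1,t]$. The number of its children that are leaves at time $t$ then dominates a Poisson variable of mean $e^{-f(1)}\beta k/2$. This number is at least $2K$ with conditional probability at least $1/2$.

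Independently, $o$ is a leaf at time $t$ with probability $e^{-f(1)t}$. When all these events occur, $o$ is one of at least $2K$ leaves adjacent to $o'$. These leaves have the same value of $F_n$, which is at least $1/2$ by (11). Therefore
$$\operatorname{err}(\mathcal A)\ge\tfrac18e^{-f(1)t}=K^{-f(1)/\beta+o(1)}.$$
This completes the proof of Theorem 2.

For $f(k)=k+\delta$ we have $t=\log K+O(1)$, so $\operatorname{err}(\mathcal A)\ge cK^{-(1+\delta)}$. This is the lower bound in Theorem 3. ∎

## 5. The upper bound in Theorem 3

Let $f(k)=k+\delta$. Then $\rho(s)=(1+\delta)/(s-1)$ for $s>1$, and $\lambda=2+\delta>1$. The total attachment weight in $T_n$ is $\lambda n-2$. The descendants of a vertex $u\in T_n$ have total weight $\lambda N_u-1$.

**The posterior.** All growth histories of a given tree have the same probability. The posterior probability $\pi_n(v)$ that $v$ is the root is therefore proportional to the number of histories starting at $v$ (Shah and Zaman [SZ], Crane and Xu [CX]). This number is $n!$ divided by the product of all subtree sizes in the tree rooted at $v$. Hence
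$$\frac{\pi_n(u)}{\pi_n(\text{parent of }u)}=\frac{N_u}{n-N_u}. \tag{13}$$

Put $\pi_n(v)=0$ for unborn $v$. The algorithm returns the $K$ vertices of largest posterior probability, breaking ties at random. For any deterministic set $\mathcal V$ of $K$ words, its error on $T_n$ is at most
$$\sum_{v\notin\mathcal V}\mathbb E\pi_n(v). \tag{14}$$

Fix an integer $p\ge2$, to be chosen below. For a word $v$ of generation $h$, let $J(v)$ consist of its last $\min(p,h)$ ancestors, counting $v$ itself. The ancestors with $N_u\le n/2$ form a final segment of the line to $v$. Applying (13) along this segment gives
$$\pi_n(v)\le\prod_{\substack{u\text{ ancestor of }v\\ u\notin\{o,o'\}}}\min\Big(1,\frac{2N_u}n\Big)\le C^p\prod_{u\in J(v)}x_u(n).$$
Here $x_u(n)=(\lambda N_u-1)/(\lambda n-2)$ if $u$ is born, and $x_u(n)=0$ otherwise.

Each $x_u$ is a martingale from the birth of $u$ onwards. Suppose $v$ is born by step $n$. Given $T_n$, the variables $x_u(n+1)$ for $u\in J(v)$ are nonnegative nondecreasing functions of one variable: the number of these nested subtrees that receive the new vertex. By Chebyshev's association inequality, their product is a submartingale. Before $v$ is born the product is zero. Since it is bounded,
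$$\mathbb E\pi_n(v)\le C^p\,\mathbb E\prod_{u\in J(v)}\frac{M_u}M. \tag{15}$$

**Stick-breaking.** We use the standard nested Pólya urns. Route each new vertex downwards from $o$ or $o'$. At $u$, decide for $i=1,2,\dots$ whether it enters the subtree of $ui$, or passes on to later children or to $u$ itself. Each decision is a Pólya urn with initial weights $1+\delta$ and $i+1+\delta$ and reinforcement $\lambda$. These urns are independent. Consequently
$$\frac{M_{uk}}{M_u}=U^u_k\prod_{i<k}(1-U_i^u),\qquad U_i^u\sim\operatorname{Beta}\Big(\frac{1+\delta}\lambda,\frac{i+1+\delta}\lambda\Big),$$
with all $U^u_i$ independent.

For a fixed integer $j\ge1$, the Beta moment formula gives
$$\mathbb E(U_k)^j=O(k^{-j}),\qquad \mathbb E(1-U_i)^j=1-\frac{j(1+\delta)}i+O(i^{-2}).$$
Therefore
$$b_j(k):=\mathbb E(M_{uk}/M_u)^j\le C_jk^{-j\lambda}.$$
For $v=ok_1\dots k_h$ or $o'k_1\dots k_h$, (15) now yields
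$$\mathbb E\pi_n(v)\le C^p\,\omega(v),\qquad\text{where }\omega(v)=\prod_{i=1}^hb_{\min(p,\,h-i+1)}(k_i).$$

**Summing over words.** Put $A_j=\sum_kb_j(k)^{1/\lambda}$. This is finite for $j\ge2$, and it tends to 0 as $j\to\infty$ by dominated convergence. Choose $p$ with $A_p<1$.

Let $x\in(0,1]$. Fix $k_1,\dots,k_{h-1}$, and let $\omega'$ be the product of the corresponding factors of $\omega(v)$. Since $b_1(k)\le Ck^{-\lambda}$, at most $C(\omega'/x)^{1/\lambda}$ values of $k_h$ give $\omega(v)\ge x$. Summing over the other letters and over $h$,
$$\#\{v:\omega(v)\ge x\}\le2+Cx^{-1/\lambda}\sum_{h\ge1}\prod_{j=2}^hA_{\min(p,j)}\le Cx^{-1/\lambda}.$$

So the $i$-th largest value of $\omega$ is at most $Ci^{-\lambda}$. In (14), take $\mathcal V$ to be the $K$ words with the largest values. For every $n$, the error is at most
$$C\sum_{i>K}i^{-\lambda}\le CK^{-(1+\delta)}.$$
This completes the proof of Theorem 3. ∎
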